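# The M five brane on a torus without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wrapped M-theory five brane is compared with the D-3 brane with all Kaluza-Klein modes kept. The supersymmetry projector defines an energy of the five brane in excess of a given time dependent three brane solution. When the three brane fields disperse, this excess is shown to stay within a constant factor of its initial value for all time. The five brane may be rough and far from the three brane, and the constant is independent of the torus. This gives a necessary and sufficient condition for the reduction to hold, and its sharp rate on a small torus.

## 1 Introduction

The bosonic fields of the M-theory five brane are five scalars and a two form whose field strength obeys a non-linear self duality condition. Their dynamics follows from the covariant PST action [1] or from its Hamiltonian form [2]. The momentum, two brane charge and five brane charge that they carry combine into a projector on the supersymmetries [3], which is the origin of the world volume BPS bounds [4].

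M-theory on a torus is dual to IIB string theory on a circle [5], and the wrapped five brane should become the D-3 brane, with S-duality acting as the modular group [6]. Berman [7,8] identified the two non-linear actions and traced the S-dual three branes to different PST gauges. The identification has since been extended, for example to non-relativistic M-theory [9]. These calculations set every non-zero mode on the torus to zero by hand. The modes have been kept in the free theory [10], where they decouple. In the non-linear theory they do not, and agreement of the truncated actions does not tell us whether the three brane fields can pump energy into them.

Some related results are known for hyperbolic equations. Brenier [11] put Born-Infeld theory in symmetric hyperbolic form, and Duan [12] did so for branes with no gauge field. Global stability of the vacuum has been proved for Born-Infeld theory [13] and for wave equations with a compact circle [14], for perturbations that are small, smooth and localized.

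Here we remove the truncation. We prove that the energy $\mathcal R$ by which a five brane exceeds a dispersing three brane obeys
$$e^{-11\kappa}\mathcal R(0)\le\mathcal R(t)\le e^{11\kappa}\mathcal R(0)$$
for all time, where $\kappa$ measures the three brane radiation. No smallness or smoothness of the five brane is assumed, and the torus is arbitrary. To our knowledge no estimate of this kind was previously available. The proof uses the relative entropy method [15], in its measure valued form [16], and Alinhac's ghost weight [17]. What allows the two to be combined is a square root inequality that comes from the Clifford algebra of the five brane.

We begin by writing the five brane equations as one matrix conservation law. Next we recover the D-3 brane and describe its dispersing solutions. We then restore the Kaluza-Klein modes and prove the estimate. Finally we take the torus small and construct smooth five branes to which the estimate applies.

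## 2 The M-theory five brane

Space-time is flat and the tension is one. The vectors $e_j$, $j=1..10$, are an orthonormal spatial frame, and $\sigma^a$, $a=1..5$, are coordinates on the brane at fixed $X^0=t$. We put $X_a=\partial_aX$ and $h^{ab}=\frac16\epsilon^{abcde}H_{cde}$, where $H=dB$ and $\epsilon$ is the permutation symbol. Indices on $h$ are lowered with $X_a\cdot X_b$. With the PST one form equal to $dt$, the action is, up to conventions [2],
$$S=\int dt\,d^5\sigma\Big[P\cdot\dot X-\tfrac14h^{ab}\dot B_{ab}-E-s^a\big(P\cdot X_a-\tfrac18\epsilon_{abcde}h^{bc}h^{de}\big)\Big]\tag{1}$$
where
$$E^2=|P|^2+|Z|^2+|Y|^2,\qquad Z=\tfrac12h^{ab}X_a\wedge X_b,\qquad Y=X_1\wedge\dots\wedge X_5 .$$
In the gauge $s^a=0$ the equations of motion are the constraint imposed by $s^a$ and
$$\dot X=v\equiv\frac PE,\qquad \dot P=\partial_a\frac{\partial E}{\partial X_a},\qquad \dot h^{ab}=-\tfrac12\epsilon^{abcde}\partial_c\frac{h_{de}}E .\tag{2}$$

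At any one point we may rotate the axes and change $\sigma$ linearly so that
$$X_a=e_a,\qquad Z=h_1e_{12}+h_2e_{34},\qquad Y=e_{12345},\qquad P=h_1h_2\,e_5+p\,e_6 .\tag{3}$$
The tangential part of $P$ is fixed here by the constraint. Covariant algebraic identities need only be checked in this frame.

Let $\gamma_j$ be real symmetric $32\times32$ Dirac matrices and let $\omega=\gamma_1\cdots\gamma_{10}$. Then $\omega^2=-1$ and $\omega$ anticommutes with each $\gamma_j$. We write $\gamma(\cdot)$ for the Clifford image of a multivector. On matrices we use the inner product $\langle N,N'\rangle=\frac1{32}\mathrm{tr}\,N^TN'$, its norm $\|N\|$, and the operator norm $|N|$. Following [3], define the symmetric traceless matrices
$$M=\omega\gamma(P+Z+Y),\qquad m=M/E .$$
In the frame (3), $M$ is a combination of five matrices that square to one. They anticommute, except for the two pairs
$$(\omega\gamma_{12})(\omega\gamma_{34})=-\gamma_{1234},\qquad(\omega\gamma_5)(\omega\gamma_{12345})=\gamma_{1234},$$
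whose contributions to $M^2$ cancel. Hence $m^2=1$, and
$$\Pi=\tfrac12(1+m),\qquad Q=\tfrac12(1-m)$$
are orthogonal projectors.

We now find how $m$ evolves. Define
$$Z^a=h^{ab}X_b,\qquad Y^a=\tfrac1{4!}\epsilon^{abcde}X_b\wedge X_c\wedge X_d\wedge X_e,$$
$$S^a=\tfrac12\frac{\partial(|Z|^2+|Y|^2)}{\partial X_a},\qquad W^a=\tfrac14\epsilon^{abcde}h_{de}X_b\wedge X_c .$$
Since $\partial_aZ^a=\partial_aY^a=0$, equations (2) give
$$\dot P=\partial_a\frac{S^a}E,\qquad\dot Z=\partial_a\frac{P\wedge Z^a-W^a}E,\qquad\dot Y=\partial_a\frac{P\wedge Y^a}E .$$
With $\Lambda^a=\gamma(Z^a+Y^a)$, these fluxes form a single product:
$$\Lambda^aM=\omega\gamma\big(S^a+P\wedge Z^a-W^a+P\wedge Y^a\big).\tag{4}$$
Indeed, in the frame (3) we have $\Lambda^1=h_1\gamma_2+\gamma_{2345}$ and $\Lambda^5=\gamma_{1234}$, and multiplication gives
$$\Lambda^1M=\omega\big[(1+h_1^2)\gamma_1-(1+h_1^2)h_2\gamma_{25}-ph_1\gamma_{26}+p\gamma_{23456}\big],$$
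$$\Lambda^5M=\omega\big[\gamma_5-h_2\gamma_{12}-h_1\gamma_{34}+h_1h_2\gamma_{12345}+p\gamma_{12346}\big].$$
These agree with (4), because $S^1=(1+h_1^2)e_1$, $W^1=h_2e_{25}$, $S^5=e_5$ and $W^5=h_2e_{12}+h_1e_{34}$. The cases $a=2,3,4$ follow by rotating and exchanging the planes 12 and 34.

Thus $\dot M=\partial_a(\Lambda^am)=\Lambda^a\partial_am$. Next put $\alpha_j=\omega\gamma_j$. The matrix $\omega\gamma_{j_1\dots j_q}$ commutes with $\alpha_j$ if $j$ is one of its indices, and anticommutes otherwise. Therefore
$$\tfrac12\{m,\alpha_j\}=v_j+\lambda_j,\qquad\lambda_j=\frac{\gamma(\iota_jZ+\iota_jY)}E=\frac{X^j_a\Lambda^a}E,\tag{5}$$
where $\iota_j$ is contraction with $e_j$. The left side commutes with $m$, so $\Lambda^a$ does too. It follows that $\dot E=\langle m,\dot M\rangle=\frac12\langle\Lambda^a,\partial_a(m^2)\rangle=0$. We arrive at
$$E\dot m=\Lambda^a\partial_am,\qquad\partial_t(E\Pi)=\partial_a(\Lambda^a\Pi).\tag{6}$$

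Seen from space-time, the velocity of this flow is the matrix
$$A_j=v_j-\lambda_j .$$
For a unit vector $n$ write $A_n=n_jA_j$. We will need three properties, valid for any two states $m$ and $m'$:
$$|A_n|\le1,\qquad\|A'_n-A_n\|\le\|m'-m\|,\qquad\big\|\sqrt{1-A_n'}-\sqrt{1-A_n}\big\|\le\tfrac1{\sqrt2}\|m'-m\| .\tag{7}$$

To prove them, introduce the linear isometry $N\mapsto N^\vee=2\langle1,N\rangle-N$. By (5), $A_n=\frac12\{m,\alpha_n\}^\vee$. So $A_n$ is symmetric and linear in $m$, and the second property follows.

The vector $\iota_nZ$ lies in the four plane of $\iota_nY$, so their Clifford images anticommute. Hence $\lambda_n^2=c_n^2$ is a scalar, and $\lambda_n$, being traceless, has eigenvalues $\pm c_n$ with equal multiplicity. Now (5) gives
$$\tfrac12(m-\alpha_n)^2=1-v_n-\lambda_n .$$
Both numbers $1-v_n\pm c_n$ are therefore non-negative. They are also the eigenvalues of $1-A_n$, and applying this to $\pm n$ proves the first property.

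On a function of $\lambda_n$ the map $\vee$ exchanges the two eigenvalues, so
$$\sqrt{1-A_n}=\tfrac1{\sqrt2}\Big(\sqrt{(m-\alpha_n)^2}\Big)^\vee .$$
For symmetric matrices $N,N'$ with eigenvalues $a_r,a'_s$ and orthonormal eigenvectors $\psi_r,\psi'_s$,
$$\big\|\sqrt{N^2}-\sqrt{N'^2}\big\|^2=\tfrac1{32}\sum_{r,s}(|a_r|-|a'_s|)^2(\psi_r\cdot\psi'_s)^2\le\|N-N'\|^2 .$$
This proves the third property.

Now take space to be $\mathbb R^3\times T^2\times\mathbb R^5$. The coordinates are $x^i$, $i=1..3$, then $z=(X^4,X^5)$ on a torus of area $V$, then $X^I$, $I=6..10$. Assume only that the part of the brane lying over a compact region of $x$ is compact. Let $\nu_t$ be the image of the measure $V^{-1}E\,d^5\sigma$ under $\sigma\mapsto(x,m)$. Pair (6) with a compactly supported $C^1$ matrix field $\Phi(t,x)$ and integrate by parts. This gives
$$\frac d{dt}\int\langle\Phi,\Pi\rangle\,d\nu_t=\int\langle\partial_\mu\Phi,A^\mu\Pi\rangle\,d\nu_t,\qquad A^\mu=(1,A_1,A_2,A_3).\tag{8}$$

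This is all that we will use of the five brane dynamics. Let $\mathcal K$ be the closure of the set of states $m$, on which (7) holds by continuity. By a *generalized five brane* we mean a family of positive measures $\nu_t$ on $\mathbb R^3\times\mathcal K$, with mass locally bounded in $t$ and $x$, that obeys (8) integrated between any two times. The notion is modelled on Lorentzian varifolds [18]. It includes branes that fold over or have several sheets, and singular branes that conserve their charges. The torus does not appear in (8).

## 3 The D-3 brane

In the static gauge $\sigma^a=X^a$ the constraint determines $P_a$, and the fields are $U=(\partial_aX^I,P_I,h^{ab})$. Hamilton's equations take the form
$$\dot U=K^a\partial_a\nabla E(U)\tag{9}$$
with constant symmetric matrices $K^a$. They preserve the linear conditions that $\partial_aX^I$ be a gradient and that $\partial_ah^{ab}=0$, which we impose on all data. The function $E$ is even, with $E^2\ge1+|U|^2$ and $E=1+\frac12|U|^2+O(U^4)$.

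The coefficient of $\omega\gamma_{12345}$ in $m$ is $1/E$. Up to signs, the entries of $U$ are other coefficients divided by this one. So $U\mapsto m$ is an analytic embedding with an analytic left inverse $U(m)$. In this gauge (6) reads
$$\partial_tm+A_a(m)\,\partial_am=0 .\tag{10}$$
This is a symmetric hyperbolic system, the five brane counterpart of those in [11,12].

We recall the result of [7] in these variables. Take $U$ independent of $z$, with $\partial_zX^I=0$, and write
$$h^{ij}=\epsilon^{ijk}\partial_k\varphi,\qquad h^{45}=-P_\varphi,\qquad h^{i4}=\mathbf D^i,\qquad h^{i5}=-\mathbf B^i .$$
The constraint gives $P_4=\mathbf B\cdot\nabla\varphi$, $P_5=\mathbf D\cdot\nabla\varphi$ and $P_i=(\mathbf D\times\mathbf B)_i-P_I\partial_iX^I-P_\varphi\partial_i\varphi$. With $G_{ij}=\delta_{ij}+\partial_iX^I\partial_jX^I+\partial_i\varphi\,\partial_j\varphi$ we obtain
$$E^2=P_i^2+P_I^2+P_\varphi^2+\det G+G_{ij}(\mathbf D^i\mathbf D^j+\mathbf B^i\mathbf B^j).$$
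This is the Dirac-Born-Infeld Hamiltonian of a three brane with sixth transverse coordinate $\varphi$ [4], and (9) becomes its equations of motion.

Put $X^4+iX^5=\sqrt{V/\tau_2}\,(y^1+\tau y^2)$, where $y^1,y^2$ have unit period. The fluxes $\mathbf b,\mathbf d$ of $H$ along the two cycles then satisfy
$$\mathbf D-i\mathbf B=\frac{\mathbf d-\tau\mathbf b}{\sqrt{V\tau_2}} .$$
After lengths are rescaled by $V^{1/4}$, the axion-dilaton is $\tau$ and $\varphi$ has period $V^{-3/4}$. A change of basis of cycles is an S-duality transformation. It leaves $U$ unchanged, up to a rotation of the $z$ plane, so everything below holds equally in all duality frames.

From now on a *three brane* is a smooth solution of this kind. Let $n=x/|x|$, chosen arbitrarily at $x=0$. Let $\langle x\rangle=\sqrt{1+|x|^2}$ and $u=t-\langle x\rangle$, and let $\bar\partial_i=\partial_i+n_i\partial_t$ be the derivatives tangent to outgoing light cones. We call the three brane *dispersing* if for some $\kappa>0$ and all $t\ge0$
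$$f\equiv|\partial_tm|\le\frac\kappa{(1+t)(1+|u|)},\qquad\bar f\equiv\sum_i|\bar\partial_im|\le\frac\kappa{(1+t)^2}.\tag{11}$$
This is the usual fall off of radiation. The constant $\kappa$ need not be small.

All sufficiently small smooth data supported in a fixed ball give dispersing solutions. To see this, write (10) as $(\partial_t+v_i\partial_i)m=\lambda_i\partial_im$ and apply $\partial_t+v_i\partial_i$ again. Since $\lambda_n^2$ is a scalar, the second order terms have scalar coefficients. Substituting $U=U(m)$ gives
$$g^{\mu\nu}(U)\,\partial_\mu\partial_\nu U=q(U;\partial U),$$
where $g(0)$ is the Minkowski metric and $q$ is quadratic in $\partial U$.

Because $E$ is even, $-U$ obeys the same equation. Combining the two, we may replace $g$ by its even part in $U$ and $q$ by its odd part in $U$. The equation then differs from the wave equation only at cubic order. By the theorem of Christodoulou and Klainerman [19], such a system has a unique global solution for data supported in a fixed ball and of small size $\varepsilon$ in a high Sobolev norm. This solution obeys $|\Gamma U|\le C\varepsilon/(1+t)$, where $\Gamma$ is the identity or any translation, Lorentz or dilatation generator.

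Near $U=0$ the energy is convex, so (9) has a local solution, which continues as long as it is small in $C^1$ [20]. It coincides with the global solution just found and so is itself global. The standard inequality
$$(1+|u|)|\partial U|+(1+t)|\bar\partial U|\le C\sum_\Gamma|\Gamma U|$$
now gives (11) with $\kappa=C\varepsilon$.

## 4 The Kaluza-Klein modes

Let $m(t,x)$ be a three brane and $\nu_t$ any generalized five brane. Primes will denote five brane quantities. Define
$$\rho=1-\langle m,m'\rangle=\tfrac12\|m'-m\|^2=4\|\Pi'Q\|^2,\qquad\mathcal R(t)=\int\rho\,d\nu_t .$$
For an ordinary five brane this is
$$\mathcal R=\frac1V\int d^5\sigma\Big(E'-\frac{P\cdot P'+Z\cdot Z'+Y\cdot Y'}E\Big).$$
It is the energy above the BPS bound set, point by point, by the charges of the three brane. If $m$ is constant, $\mathcal R$ is conserved. A general three brane preserves no supersymmetry, and we must find how $\mathcal R$ changes.

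The associated current is
$$\rho^\mu=4\langle Q,A'^\mu\Pi'\rangle=4\langle\Pi'Q,A'^\mu\Pi'Q\rangle .$$
It has $\rho^0=\rho$, and by (7) it is causal: $|n_i\rho^i|\le\rho$. Choose $\Phi=4\chi Q$ in (8), with $\chi(t,x)$ a scalar. Then
$$\frac d{dt}\int\chi\rho\,d\nu_t=\int(\rho^\mu\partial_\mu\chi+\chi\Sigma)\,d\nu_t,\qquad\Sigma=4\langle\partial_\mu Q,A'^\mu\Pi'\rangle .\tag{12}$$
We have $\partial_\mu Q=Q\,\partial_\mu Q+\partial_\mu Q\,Q$, and $A'^\mu\Pi'$ is symmetric. Hence $\Sigma=8\langle\Pi'Q,A'^\mu\partial_\mu Q\rangle$. The three brane equation (10) says that $A^\mu\partial_\mu Q=0$. Subtracting it gives the exact formula
$$\Sigma=-4\big\langle\Pi'Q,\,(A'_i-A_i)\,\partial_im\big\rangle .\tag{13}$$
Since $\|\Pi'Q\|=\frac12\sqrt\rho$ and $\|A_i'-A_i\|\le\sqrt{2\rho}$, we find $|\Sigma|\le3\rho\sum_i|\partial_im|$.

Let $\chi_0$ be a smooth non-increasing function equal to one on $(-\infty,0]$ and zero on $[1,\infty)$. Put $\chi_\pm=\chi_0(\langle x\rangle\pm t-r_0)$. Causality gives $\rho^\mu\partial_\mu\chi_+\le0\le\rho^\mu\partial_\mu\chi_-$. We use each of these in (12), apply Gronwall's inequality and send $r_0\to\infty$. For any three brane with $I(t)$ finite, the result is
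$$e^{-I(t)}\mathcal R(0)\le\mathcal R(t)\le e^{I(t)}\mathcal R(0),\qquad I(t)=3\int_0^t\sup_x\sum_i|\partial_im|\,dt' .\tag{14}$$

This settles finite times, for fields of any strength. For radiation, however, $I(t)$ grows like $\log t$, so (14) still allows the excess to grow as a power of time. To exclude this we use the square root inequality in (7).

Let $L=1-A_n$ and $L'=1-A_n'$, with $n$ the radial direction. Substituting $\partial_i=\bar\partial_i-n_i\partial_t$ in (13) gives
$$\Sigma=-4\langle\Pi'Q,(A_i'-A_i)\bar\partial_im\rangle+4\langle\Pi'Q,(L-L')\partial_tm\rangle .$$
The first term is at most $3\rho\bar f$ in size. In the second we write
$$L-L'=\sqrt{L'}\,\delta+\delta\sqrt L,\qquad\delta=\sqrt L-\sqrt{L'},$$
and (7) gives $\|\delta\|\le\sqrt\rho$.

Each square root now stands next to a factor on which it can be controlled. On the five brane side,
$$4\|\sqrt{L'}\,\Pi'Q\|^2=\rho-n_i\rho^i\equiv\rho_-,$$
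which is the flux of excess energy through the outgoing light cone. On the three brane side, (10) gives $L\,\partial_tm=-A_i\bar\partial_im$, so that
$$|\sqrt L\,\partial_tm|^2=|\partial_tm\,L\,\partial_tm|\le f\bar f .$$
Together these yield
$$|\Sigma|\le\Big(3\bar f+2\sqrt{f\bar f}\Big)\rho+2f\sqrt{\rho\rho_-}\,.\tag{15}$$
No expansion in $m'-m$ has been made.

The last term is absorbed by a ghost weight [17]. Let
$$w(u)=\frac\kappa{(1+|u|)^2},\qquad\Omega(u)=\int_{-\infty}^uw,\qquad0\le\Omega\le2\kappa .$$
With $\theta=|x|/\langle x\rangle$, and using $\rho_-\le2\rho$,
$$\rho^\mu\partial_\mu u=(1-\theta)\rho+\theta\rho_-\ge\tfrac12\rho_- .$$
Also $2f\sqrt{\rho\rho_-}\le\frac12w\rho_-+2f^2\rho/w$. So (15) and (11) imply
$$|\Sigma|\le\rho^\mu\partial_\mu\Omega+\beta(t)\rho,\qquad\beta(t)=\frac{5\kappa}{(1+t)^2}+\frac{2\kappa}{(1+t)^{3/2}} .$$
Taking $\chi=\chi_\pm e^{\mp\Omega}$ in (12) now gives
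$$\pm\frac d{dt}\int\chi_\pm e^{\mp\Omega}\rho\,d\nu_t\le\beta(t)\int\chi_\pm e^{\mp\Omega}\rho\,d\nu_t .$$
The integral of $\beta$ over all time is $9\kappa$, and removing the weight costs a factor $e^{2\kappa}$. Sending $r_0\to\infty$ gives our main result.

*For every dispersing three brane and every generalized five brane, on any torus and for as long as the five brane exists,*
$$\boxed{\,e^{-11\kappa}\,\mathcal R(0)\le\mathcal R(t)\le e^{11\kappa}\,\mathcal R(0).\,}\tag{16}$$

## 5 The small torus

Fix a three brane and consider any sequence of tori and five branes. By (14), the excess tends to zero at any given time if and only if it does so initially. By (16), the convergence is then uniform for all time if the three brane disperses.

We next express this in terms of the fields. Let the five brane be in static gauge with fields $U'(t,x,z)$, and let $|U|\le K$. All norms will use the measure $V^{-1}d^3x\,d^2z$. There are constants $c,C>0$ depending only on $K$ such that
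$$E'\rho\ge c\min\big(|U'-U|,|U'-U|^2\big),\qquad E'\rho\le C|U'-U|^2\ \text{ if }|U'|\le K .\tag{17}$$
For bounded $U'$ both bounds hold because $U\mapsto m$ is an embedding. For large $U'$ the coefficient $1/E'$ of $m'$ is far from $1/E$, so $\rho$ is bounded below, while $E'\ge|U'|$.

The Kaluza-Klein masses are $2\pi|n_2-\tau n_1|/\sqrt{V\tau_2}$ with integer $n_1,n_2$. Taking $\tau$ in the fundamental domain, the inverse of the lightest non-zero mass is
$$\ell=\frac{\sqrt{V\tau_2}}{2\pi}.$$
Let the three brane data $U_0$ be the torus average of five brane data $U'_0$, with $X^I$ periodic and $|U'_0|\le K$. The Poincaré inequality gives $\|U_0'-U_0\|_{L^2}\le\ell\|\partial_zU_0'\|_{L^2}$. Combining this with (16) and (17),
$$\frac1V\int\min\big(|U'-U|,|U'-U|^2\big)\,d^3x\,d^2z\le C\,e^{11\kappa}\,V\tau_2\,\|\partial_zU'_0\|_{L^2}^2\tag{18}$$
at all times. If the three brane does not disperse, $e^{11\kappa}$ is replaced by $e^{I(t)}$. The small parameter is thus $V\tau_2$, and not the area alone.

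The rate $\mathcal R=O(\ell^2)$ is sharp. Add $\ell\,\psi(x)\cos(k\cdot z)$ to $P_6$ in the data, where $\psi\neq0$ is a bump function and $k$ is a lightest momentum. Then $\|\partial_zU'_0\|_{L^2}$ is independent of the torus, and the lower bounds in (16) and (17) give $\mathcal R(t)\ge c\ell^2$ throughout the evolution. If the factor $\ell$ is omitted, they give $\mathcal R(t)\ge c$ on every torus. Shrinking the torus therefore does not by itself produce the three brane.

It remains to show that five branes with non-zero modes do exist over these times. We use standard methods, keeping track of the torus. Take $\ell\le1$. The momenta $k$ are then at least a unit distance apart and the torus has bounded diameter, so the Sobolev and Moser inequalities hold with uniform constants. Data are taken to lie in every $H^s$.

**Large fields.** Let the three brane lie in $C([0,T];H^5)$. We show that the five brane exists on $[0,T]$ whenever $\|U_0'-U_0\|_{H^4}$ is below a threshold independent of the torus. Since $\|U_0'-U_0\|_{H^4}\le\ell\|U'_0\|_{H^5}$, this covers all data with average $U_0$ and a given $H^5$ bound, once $\ell$ is small.

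Regard (10) as an equation for an arbitrary matrix, with $A_a$ computed from its symmetric part. The stability theorem for symmetric hyperbolic systems [20] gives a solution $m'$ on $[0,T]$ with $\|m'-m\|_{H^4}\le C\|U_0'-U_0\|_{H^4}$. Its $\omega\gamma_{12345}$ coefficient stays positive, so $U'=U(m')$ is defined. We must check that $m'=m(U')$, and that $U'$ obeys (9) and the linear conditions.

Suppose first that the data have compact Fourier support, so that they are analytic. The Cauchy-Kovalevskaya theorem solves (9) near $t=0$, and local uniqueness for (10) proves these identities there. A smooth solution of an analytic symmetric hyperbolic system with analytic data is analytic [21], so the identities persist on $[0,T]$. General data are limits of their Fourier truncations, which respect the linear conditions. The identities pass to the limit by continuous dependence.

**Small fields.** We show that the five brane exists for all time if $\varepsilon=\|U_0'\|_{H^{17}}+\|U'_0\|_{W^{16,6/5}}$ is below a threshold independent of the torus. The argument follows [22]. The system (9) has symmetrizer $\nabla^2E=1+O(U^2)$, so the energy estimate is
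$$\|U'(t)\|_{H^{17}}\le C\varepsilon\exp\Big(C\int_0^t\|U'\|^2_{W^{1,\infty}}dt'\Big).\tag{19}$$

Write $\nabla E(U)=U+N(U)$ with $N=O(U^3)$, and $\mathcal D=K^a\partial_a$. The range of $\mathcal D$ obeys the linear conditions, and on such fields $\mathcal D^2$ is the Laplacian. Each mode therefore evolves under $e^{t\mathcal D}$ by $e^{\pm it\sqrt{k^2-\Delta_x}}$, composed with multipliers uniformly bounded on $L^6(\mathbb R^3)$.

For $|k|=0$ and $|k|=1$ these propagators map $W^{2,6/5}(\mathbb R^3)$ to $L^6(\mathbb R^3)$ with norm at most $C(1+t)^{-2/3}$ [23]. Rescaling gives the same bound for $|k|\ge1$ with an extra factor $k^2$. Since $\sum_{k\neq0}|k|^{-4}$ is uniformly bounded, summing over modes gives
$$\|e^{t\mathcal D}F\|_{L^6}\le C(1+t)^{-2/3}\|F\|_{W^{8,6/5}} .$$
By the Leibniz rule and Hölder's inequality, $\|N(U')\|_{W^{17,6/5}}\le C\|U'\|^2_{W^{8,6}}\|U'\|_{H^{17}}$.

Let $J(t)=\sup_{t'\le t}(1+t')^{2/3}\|U'(t')\|_{W^{8,6}}$. While $J\le1$, the integral in (19) is bounded and $\|U'\|_{H^{17}}\le C\varepsilon$. Duhamel's formula then gives $J\le C\varepsilon(1+J^2)$. For small $\varepsilon$, continuity keeps $J\le2C\varepsilon$, and the solution is global.

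## 6 Conclusions/discussion

The identification of [7] has been extended from the zero modes to the full classical five brane. Up to the factor $e^{11\kappa}$, a dispersing three brane can neither amplify nor absorb the energy by which the five brane differs from it. This holds however large or rough the difference is, on every torus and in every duality frame. The reduction is valid precisely when this energy is small initially, and on a small torus the error is given by (18).

In the IIB picture the Kaluza-Klein modes are $(p,q)$ strings wound on the circle [5,9]. Inequality (16) may be read as saying that the radiation of the three brane has no classical instability towards such excitations. The argument uses the supersymmetry projector, although neither solution need preserve any supersymmetry.

We have treated only the bosonic brane in a flat background. We have not shown that large five brane data give global solutions. For such data, (16) applies for as long as the solution exists, including any continuation through singularities that obeys (8). In a curved background (8) acquires source terms, which we have not analysed. Quantum production of the massive modes also lies outside the present argument.
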